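\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dto}{\xrightarrow{\ \mathcal D\ }}
\renewcommand{\rho}{\varrho}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{\bf Statistical Estimation of Composite Risk Functionals\\ without Lipschitz Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the plug-in estimator of a composite risk functional, in which one sample is used for all nested expectations. The available central limit theorems require Lipschitz or entropy conditions on the functions that are composed. We prove the central limit formula for Borel functions that are continuous in mean square at one point and have directionally differentiable means. Regularity of the functions is replaced by a condition on the distribution of the inner sums. For two-level functionals, this condition is necessary and sufficient for the formula to hold for all such outer functions. If the inner variable is scalar and not purely atomic, the condition says that some convolution power of its law is not singular. When nothing is assumed about the distribution, we find the optimal integrability of a H\"older constant for every H\"older exponent. In the Lipschitz case, the customary second moment can be replaced by a moment of order $2/3$ at the innermost layer and of order $1$ at the others, and neither order can be lowered.\vspace{2ex}\\
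\emph{Keywords:} Risk Measures, Composite Functionals, Central Limit Theorem, Contiguity
\end{abstract}

\section{Introduction}

Many measures of risk used in finance, insurance, and stochastic optimization depend nonlinearly on the distribution of the loss, because one expectation enters the integrand of another. A standard instance among the coherent measures of \cite{ADEH} is the mean--semideviation of order $p\ge1$ (see \cite{OR}),
\begin{equation}\label{msd}
\rho(X)=\E[X]+\kappa\Big(\E\big[(X-\E[X])_+^p\big]\Big)^{1/p},\qquad \kappa\in[0,1].
\end{equation}
In practice, all expectations are replaced by averages over the same sample. Each outer integrand is then evaluated at a point that depends on the data over which it is averaged.

Dentcheva, Penev, and Ruszczy\'nski \cite{DPR} proved a central limit theorem for such estimators at any depth of nesting. They assume that each integrand $f_j(\eta,x)$ is directionally differentiable in $\eta$ for every $x$, and Lipschitz continuous in $\eta$ with a square-integrable constant. The second assumption makes the integrands a Donsker class, so that the delta method can be applied in a space of continuous functions. If every level had its own independent sample, much less would be needed: mean-square continuity of the integrand at one point, and directional differentiability of its mean. Our goal is to determine what must be added to these two conditions when the sample is reused.

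Later work has extended the theory in several directions. Stability and consistency of smoothed estimators are treated in \cite{DLP}. Central limit theorems for smoothed and vector-valued estimators are given in \cite{CDLS}, again with square-integrable Lipschitz constants. Compound and risk-averse stochastic programs are studied in \cite{EN,GKS}. Kr\"atschmer \cite{K1,K2} allows H\"older continuous and discontinuous dependence on the decision variable, under a finite uniform entropy integral with a square-integrable envelope. The general theory of statistics with estimated parameters \cite{Randles,vdVW} also controls the empirical process uniformly near the true parameter. Uniform control can be avoided by changing the estimator, through Le Cam's discretization \cite[\S5.7]{vdV} or sample splitting \cite{Klaassen}. It can also be replaced by leave-one-out stability of the fitted function \cite{CSA}, which is another regularity requirement.

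We keep the estimator unchanged and obtain three results.
\begin{itemize}
\item Theorem~\ref{t:main} contains the main theorem of \cite{DPR} and gives each layer a choice. Either the layer has a H\"older constant with a moment of an order below two, or the sums computed inside it satisfy a distributional condition. In the second case the layer needs no regularity beyond the two conditions above. It may be unbounded in every neighborhood of every point.
\item Theorem~\ref{t:iff} shows that, for two-level functionals, the distributional condition is exactly what is required. Unless the inner variable is concentrated on countably many hyperplanes, the condition holds if and only if some convolution power of its law is not singular.
\item Theorem~\ref{t:sharp} shows that all moment orders in the first alternative are optimal.
\end{itemize}

The main observation is that a sample mean typically carries a bounded amount of information about each half of the sample, because the other half acts as noise. We measure information by the approximate max-information of Dwork et al.\ \cite{Dwork}. The use of this quantity to transfer statements from fixed to data-dependent arguments, and to compose adaptive steps, is due to them. Their bounds concern the whole sample and come from differential privacy or short outputs. They do not apply to an exact mean with a density, which has infinite max-information with the whole sample. Conditional limit theorems for one sum given another \cite{Holst,Janson} are also close in spirit. To our knowledge, neither the limit theorem for measurable layers nor the two converses have appeared before.

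The paper is organized as follows. Section~\ref{s:main} contains the central limit theorem, criteria for its assumptions, and an example. Section~\ref{s:iff} is devoted to the necessary and sufficient condition. Section~\ref{s:sharp} establishes the optimality of the moment orders, and Section~\ref{s:concl} concludes.

\section{Estimation of composite risk functionals with measurable layers}
\label{s:main}

Let $X,X_1,X_2,\dots$ be independent random vectors with law $P$ on a Borel set $\X\subset\R^m$. We write $Pg=\int g\,dP$, $P_ng=\frac1n\sum_{i\le n}g(X_i)$, and $\G_n=\sqrt n(P_n-P)$. The Euclidean norm is $|\cdot|$, and the norm of $\Lc^2(P)$ is $\|\cdot\|_2$. Borel functions $f_j:\R^{m_j}\times\X\to\R^{m_{j-1}}$, $j=1,\dots,k$, and $f_{k+1}:\X\to\R^{m_k}$ are given. We call $f_1,\dots,f_k$ the \emph{layers}; $f_k$ is the innermost one. With $\bar f_j(\eta)=Pf_j(\eta,\cdot)$, we define
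\begin{align*}
\mu_{k+1}&=Pf_{k+1}, & \mu_j&=\bar f_j(\mu_{j+1}),\\
\hat\mu_{k+1}&=P_nf_{k+1}, & \hat\mu_j&=P_nf_j(\hat\mu_{j+1},\cdot),\qquad j=k,\dots,1.
\end{align*}
The composite functional is $\rho=\mu_1$, and its plug-in estimator is $\rho^{(n)}=\hat\mu_1$. The dimension $m_0$ is arbitrary.

\begin{example}[\textbf{Semideviations with a surcharge}]\label{e:1}
Let $v\ge0$ be a Borel function with $\int_\R v^2\,dt<\infty$, and put $u(t)=t_+^p+v(t)$. The functional
$\rho=\E[X]+\kappa(\E[u(X-\E[X])])^{1/p}$ reduces to \eqref{msd} when $v=0$. Here $k=2$ and
\[
f_1(\eta,x)=x+\kappa|\eta|^{1/p},\qquad f_2(\eta,x)=u(x-\eta),\qquad f_3(x)=x.
\]
The function $v$ may be unbounded on every interval. In that case $P_nf_2(\cdot)$ is unbounded near $\mu_3$ for every sample, and even the uniform law of large numbers fails. \hfill$\blacktriangle$
\end{example}

To state the theorem, we need a measure of dependence. For random elements $U,V$ of Borel spaces, with laws $P_U,P_V$, and for $L\ge1$, $\delta>0$, we set
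\begin{align*}
\beta_L(U,V)&=\sup_E\big\{\Pr[(U,V)\in E]-L\,(P_U\otimes P_V)(E)\big\},\\
\tau_\delta(U,V)&=\sup\big\{\Pr[(U,V)\in E]:\ P_V(E_u)\le\delta\text{ for all }u\big\}.
\end{align*}
Here $E$ runs over Borel sets and $E_u=\{v:(u,v)\in E\}$. The coefficient $\beta_L$ is a reparametrization of the approximate max-information of \cite{Dwork}. It does not increase when $U$ or $V$ is replaced by a function of it. Moreover,
\begin{equation}\label{bt}
\tau_\delta\le\beta_L+L\delta,\qquad \beta_L\le\tau_\delta+\frac1{L\delta}.
\end{equation}
The first inequality is Fubini's theorem. For the second, it suffices to consider sets with $(P_U\otimes P_V)(E)\le1/L$. For such a set, the points $u$ with $P_V(E_u)>\delta$ have $P_U$-measure at most $1/(L\delta)$, and we remove them.

Put $V_{\theta,n}=(X_1,\dots,X_{\lfloor\theta n\rfloor})$. We say that symmetric statistics $T_n=T_n(X_1,\dots,X_n)$ are \emph{decoupled from the sample} if
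\[
\lim_{L\to\infty}\limsup_{n\to\infty}\beta_L(T_n,V_{\theta,n})=0\qquad\text{for all }\theta\in(0,1).
\]
This says that the joint law is contiguous to the product of its marginals. By \eqref{bt}, it is equivalent to $\tau_{\delta_n}(T_n,V_{\theta,n})\to0$ for all $\theta$ and all $\delta_n\to0$. Consequently, for decoupled $T_n$ and Borel functions $R_n$,
\begin{equation}\label{transfer}
\sup_u\Pr\big[|R_n(u,V_{\theta,n})|>\varepsilon\big]\to0\ \text{ for all }\varepsilon>0
\quad\Longrightarrow\quad R_n(T_n,V_{\theta,n})=o_P(1).
\end{equation}
By symmetry, $V_{\theta,n}$ may be replaced here by any fixed set of at most $\theta n$ observations.

We collect the functions lying inside layer $j$ in one vector:
\[
F_j(\eta,x)=\big(f_{j+1}(\eta_{j+2},x),\dots,f_k(\eta_{k+1},x),f_{k+1}(x)\big),\qquad \eta=(\eta_{j+2},\dots,\eta_{k+1}).
\]
The true value of its parameter is $\eta^*=(\mu_{j+2},\dots,\mu_{k+1})$. For $j=k$ there is no parameter, and $F_k=f_{k+1}$.

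Recall that $\bar f_j$ is Hadamard directionally differentiable at $\mu_{j+1}$ if and only if
\begin{equation}\label{had}
\bar f_j(\mu_{j+1}+h)=\bar f_j(\mu_{j+1})+\bar f_j'(\mu_{j+1};h)+o(|h|),
\end{equation}
where $\bar f_j'(\mu_{j+1};\cdot)$ is continuous and positively homogeneous (see \cite{Shapiro}). For a vector $w=(w_1,\dots,w_{k+1})$, we define
\[
\xi_{k+1}(w)=w_{k+1},\qquad \xi_j(w)=\bar f_j'\big(\mu_{j+1};\xi_{j+1}(w)\big)+w_j,\quad j=k,\dots,1.
\]

\begin{theorem}\label{t:main}
Let $f_{k+1}\in\Lc^2(P)$, and assume the following for each $j=1,\dots,k$.
\begin{itemize}
\item[\rm(i)] We have $f_j(\eta,\cdot)\in\Lc^2(P)$ for $\eta$ in an open ball $I_j$ centered at $\mu_{j+1}$, and
$\|f_j(\eta,\cdot)-f_j(\mu_{j+1},\cdot)\|_2\to0$ as $\eta\to\mu_{j+1}$.
\item[\rm(ii)] The mean $\bar f_j$ is Hadamard directionally differentiable at $\mu_{j+1}$.
\item[\rm(iii)] At least one of the following two conditions holds.
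\begin{itemize}
\item[\rm(a)] For some $\alpha\in(0,1]$, all $x\in\X$, and all $\eta',\eta''\in I_j$,
\begin{equation}\label{holder}
|f_j(\eta',x)-f_j(\eta'',x)|\le\gamma_j(x)\,|\eta'-\eta''|^\alpha,
\end{equation}
where $P\gamma_j^{q}<\infty$, with $q=\frac{2}{1+\alpha}$ if $j<k$ and $q=\frac{2}{1+2\alpha}$ if $j=k$.
\item[\rm(b)] For all $\theta\in(0,1)$ and $M>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{|\eta-\eta^*|\le M/\sqrt n}\beta_L\Big(\sum_{i=1}^nF_j(\eta,X_i),\,V_{\theta,n}\Big)=0.
\]
\end{itemize}
\end{itemize}
Put $\Phi=\big(f_1(\mu_2,\cdot),\dots,f_k(\mu_{k+1},\cdot),f_{k+1}\big)$. Then
\begin{equation}\label{clt}
\sqrt n\big[\rho^{(n)}-\rho\big]=\xi_1(\G_n\Phi)+o_P(1)\dto\xi_1(W),
\end{equation}
where $W$ is a zero-mean normal vector with the covariance matrix of $\Phi(X)$.
\end{theorem}

Condition (b) does not involve $f_j$, and it concerns only sums of independent vectors with a nonrandom parameter. Proposition~\ref{p:crit} below gives simple criteria for it. The assumptions of \cite{DPR} are \eqref{holder} with $\alpha=1$ and $P\gamma_j^2<\infty$, square integrability, and directional differentiability of every $f_j(\cdot,x)$. They imply (i) and (a) directly, and (ii) by dominated convergence. The limit in \eqref{clt} is then the one found in \cite{DPR}.

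The proof uses three lemmas. The first passes from a nonrandom parameter to the estimated one.

\begin{lemma}\label{l:prop}
Suppose that {\rm(b)} holds for an index $j$ and that $\hat\mu_l-\mu_l=O_P(n^{-1/2})$ for all $l>j$. Then $(\hat\mu_{j+1},\dots,\hat\mu_{k+1})$ is decoupled from the sample.
\end{lemma}

\begin{proof}
Let $T_l=(\hat\mu_l,\dots,\hat\mu_{k+1})$. Let $T_{k+2}$ be a constant, which is trivially decoupled. We assume that $T_{l+1}$ is decoupled, where $j<l\le k+1$, and prove that $T_l$ is decoupled.

Fix $\theta<\theta'<1$, and put $N=\lfloor\theta'n\rfloor$, $\mathbf X=(X_1,\dots,X_N)$, and $Z=(X_{N+1},\dots,X_n)$. For $\eta=(\eta_{l+1},\dots,\eta_{k+1})$ and $\mathbf x\in\X^N$, define
\[
s_i(\eta,\mathbf x)=\sum_{t\le N}f_i(\eta_{i+1},x_t),\quad i=l,\dots,k+1,\qquad b(\eta,\mathbf x)=(s_{l+1},\dots,s_{k+1})(\eta,\mathbf x).
\]
The first argument of $f_{k+1}$ is understood to be absent. We claim that there is a Borel probability kernel $\Pi(\eta,b)$ on $\X^N$ with two properties:
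\begin{itemize}
\item[(1)] for every fixed $\eta$, $\Pi(\eta,b(\eta,\mathbf X))$ is a conditional law of $\mathbf X$ given $b(\eta,\mathbf X)$;
\item[(2)] $\Pi(T_{l+1},b(T_{l+1},\mathbf X))$ is a conditional law of $\mathbf X$ given $(T_{l+1},Z)$.
\end{itemize}
Start with $\Pi_{k+2}=P^N$. For $i=k+1,\dots,l+1$, let $\Pi_i(\eta,b_i,\dots,b_{k+1})$ be the conditional law of $\mathbf x$ given $s_i(\eta,\mathbf x)=b_i$ under $\Pi_{i+1}(\eta,b_{i+1},\dots,b_{k+1})$. Conditional laws of a Borel kernel between Borel spaces can be chosen Borel in all arguments \cite[Prop.~7.27]{BS}. We choose $\Pi_i$ to depend on $\eta$ only through $\eta_{i+1},\dots,\eta_{k+1}$, and we set $\Pi=\Pi_{l+1}$. Property (1) follows by successive conditioning. For (2), observe that
\begin{equation}\label{split}
n\hat\mu_i=s_i(T_{l+1},\mathbf X)+\sum_{t>N}f_i(\hat\mu_{i+1},X_t),\qquad i\ge l.
\end{equation}
Given $(T_{i+1},Z)$, the function $s_i(T_{l+1},\cdot)$ is known, and observing $\hat\mu_i$ is the same as observing its value at $\mathbf X$. By downward induction on $i$, the kernel $\Pi_i$, evaluated at the observed arguments, is therefore a conditional law of $\mathbf X$ given $(T_i,Z)$. This proves (2).

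Let $J(\eta,b)$ be the law of $\big(s_l(\eta,\mathbf x),(x_1,\dots,x_{\lfloor\theta n\rfloor})\big)$ under $\Pi(\eta,b)$, and let $J_0(\eta,b)$ be its first marginal. Define
\[
R_L(\eta,b)=\sup_E\Big\{J(\eta,b)(E)-L\,\big(J_0(\eta,b)\otimes P^{\lfloor\theta n\rfloor}\big)(E)\Big\}\in[0,1].
\]
The supremum may be taken over a countable generating algebra. Hence $R_L$ is Borel, and a nearly optimal $E$ can be selected measurably in $b$. By (1), for every fixed $\eta$,
\[
\E\,R_L\big(\eta,b(\eta,\mathbf X)\big)=\beta_L\big((s_l,\dots,s_{k+1})(\eta,\mathbf X),\,V_{\theta,n}\big).
\]
The vector on the right is a subvector of a sum of $N$ values of $F_j$. Let $L_n\to\infty$. We apply (b) with sample size $N$ and a fraction larger than $\theta/\theta'$. It shows that the expectation with $L=L_n$ tends to zero, uniformly over $\eta$ within $M/\sqrt n$ of $(\mu_{l+1},\dots,\mu_{k+1})$. The statistic $T_{l+1}$ is decoupled, and it lies in this ball with probability close to one when $M$ is large. Applying \eqref{transfer} with the fraction $\theta'$, we get
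\[
\E\,R_{L_n}\big(T_{l+1},b(T_{l+1},\mathbf X)\big)\to0.
\]
Now let $E$ have all its sections of measure at most $\delta_n$, where $\delta_n\to0$. By (2), and by \eqref{split} with $i=l$,
\[
\Pr\big[(T_l,V_{\theta,n})\in E\,\big|\,T_{l+1},Z\big]\le R_{L_n}\big(T_{l+1},b(T_{l+1},\mathbf X)\big)+L_n\delta_n.
\]
The choice $L_n=\delta_n^{-1/2}$ gives $\tau_{\delta_n}(T_l,V_{\theta,n})\to0$.
\end{proof}

The second lemma shows that, for any square-integrable variable, a sample mean is decoupled once it is rounded to precision $1/n$. This is much finer than the precision $n^{-1/2}$ of Le Cam's discretization.

\begin{lemma}\label{l:round}
Let $g:\X\to\R^d$ be square integrable and $S_n=\sum_{i\le n}g(X_i)$. Then the coordinatewise integer part $\lfloor S_n\rfloor$ is decoupled from the sample.
\end{lemma}

\begin{proof}
Let $r$ be the dimension of the affine hull of the support of $g(X)$. The concentration inequality of Esseen \cite{Esseen}, applied in this hull, gives
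\[
\sup_z\Pr\big[S_N\in z+[0,1)^d\big]\le CN^{-r/2}.
\]
Let $R\ge1$. Outside an event of probability at most $C/R^2$, we have $|S_n-nPg|\le R\sqrt n$. In that case $\lfloor S_n\rfloor$ belongs to a nonrandom set of at most $C(R\sqrt n)^r$ points. Suppose all sections of $E$ have measure at most $\delta$. Conditioning on $V_{\theta,n}$ leaves a sum of $N\ge(1-\theta)n$ terms, so
\[
\Pr\big[\lfloor S_n\rfloor=z,\ V_{\theta,n}\in E_z\big]\le C\delta N^{-r/2}.
\]
Summing over $z$ yields $\tau_\delta(\lfloor S_n\rfloor,V_{\theta,n})\le C/R^2+C_\theta R^r\delta$. Let $\delta\to0$ and then $R\to\infty$.
\end{proof}

The third lemma is a standard truncation estimate.

\begin{lemma}\label{l:osc}
Let \eqref{holder} hold with $P\gamma_j^q<\infty$, where $1\le q<2$, and let $r_n^\alpha=O(n^{1/2-1/q})$. Then
\[
\sup_{\eta_0\in I_j}\E\sup_{\eta\in I_j,\ |\eta-\eta_0|<r_n}\big|\G_n\big(f_j(\eta,\cdot)-f_j(\eta_0,\cdot)\big)\big|\to0.
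\]
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_j$ and $t=\varepsilon n^{1/q}$, and split $\X$ into $\{\gamma>t\}$ and $\{\gamma\le t\}$. The first part contributes at most
\[
2\sqrt n\,r_n^\alpha\,P\big(\gamma\one_{\{\gamma>t\}}\big)\le C\varepsilon^{1-q}P\big(\gamma^q\one_{\{\gamma>t\}}\big)\to0.
\]
On the second part, each coordinate of the increments has the envelope $H=r_n^\alpha\gamma\one_{\{\gamma\le t\}}$. For $s\in(0,1]$, its class is covered by $(3/s)^{m_j}$ brackets of $\Lc^2$-size $2s^\alpha\|H\|_2$. The expected supremum of $|\G_n|$ over a class is at most a constant times its bracketing entropy integral up to $\|H\|_2$ \cite[Cor.~19.35]{vdV}. This part therefore contributes at most
\[
C\|H\|_2\le Cr_n^\alpha t^{1-q/2}(P\gamma^q)^{1/2}\le C'\varepsilon^{1-q/2}.
\]
The constants do not depend on $\eta_0$ or $\varepsilon$, and $\varepsilon>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
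Put $W^{(n)}=\G_n\Phi$. Since $W^{(n)}\dto W$ and the maps $\xi_j$ are continuous, it suffices to show that
\begin{equation}\label{ind}
\sqrt n(\hat\mu_j-\mu_j)=\xi_j(W^{(n)})+o_P(1),\qquad j=k+1,\dots,1.
\end{equation}
For $j=k+1$ this is an identity. Suppose it holds for all indices larger than $j$. Then $\hat\mu_l-\mu_l=O_P(n^{-1/2})$ for $l>j$. Let $\psi_\eta=f_j(\eta,\cdot)-f_j(\mu_{j+1},\cdot)$. With probability tending to one,
\[
\sqrt n(\hat\mu_j-\mu_j)=\sqrt n\big[\bar f_j(\hat\mu_{j+1})-\bar f_j(\mu_{j+1})\big]+W_j^{(n)}+\G_n\psi_{\hat\mu_{j+1}}.
\]
In view of \eqref{had}, relation \eqref{ind} follows once we prove
\begin{equation}\label{goal}
\G_n\psi_{\hat\mu_{j+1}}=o_P(1).
\end{equation}

Split the indices $1,\dots,n$ into halves $A_1,A_2$. Then $\G_n=\G_{A_1}+\G_{A_2}$, where $\G_Ag=n^{-1/2}\sum_{i\in A}(g(X_i)-Pg)$. By (i) and Chebyshev's inequality, for each half $A$ and each $\varepsilon>0$,
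\[
\sup_{|\eta-\mu_{j+1}|\le n^{-1/4}}\Pr\big[|\G_A\psi_\eta|>\varepsilon\big]\to0.
\]
We apply \eqref{transfer} to each half separately and obtain
\begin{equation}\label{key}
\G_n\psi_{\tilde\mu}=o_P(1)\quad\text{for every decoupled statistic }\tilde\mu=\mu_{j+1}+O_P(n^{-1/2}).
\end{equation}

If (b) holds, \eqref{goal} follows from \eqref{key} and Lemma~\ref{l:prop}. If (a) holds and $j<k$, it follows from Lemma~\ref{l:osc} with $\eta_0=\mu_{j+1}$ and $r_n=M/\sqrt n$ for arbitrary $M$, because $1/2-1/q=-\alpha/2$.

Finally, let (a) hold with $j=k$, so that $1/q=1/2+\alpha$. Put $\tilde\mu=\lfloor n\hat\mu_{k+1}\rfloor/n$. This statistic is decoupled by Lemma~\ref{l:round}, and $|\tilde\mu-\hat\mu_{k+1}|<r_n:=\sqrt{m_k}/n$. By \eqref{key}, it remains to show that $\G_n(\psi_{\hat\mu_{k+1}}-\psi_{\tilde\mu})=o_P(1)$.

If $\alpha\le1/2$, then $q\ge1$. For each half $A$, Lemma~\ref{l:osc} shows that
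\[
\sup_{\eta\in I_k,\ |\eta-\eta_0|<r_n}|\G_A(\psi_\eta-\psi_{\eta_0})|\to0
\]
in probability, uniformly in $\eta_0\in I_k$. The supremum is a Borel function of $\eta_0$ and the observations, by continuity in $\eta$. By \eqref{transfer}, we may substitute $\eta_0=\tilde\mu$.

If $\alpha>1/2$, then $q<1$. The Marcinkiewicz--Zygmund strong law gives, with probability tending to one,
\[
\sqrt n\,\big|P_n(\psi_{\hat\mu_{k+1}}-\psi_{\tilde\mu})\big|\le Cn^{-1/q}\sum_{i\le n}\gamma_k(X_i)=o_P(1).
\]
Also $\sqrt n[\bar f_k(\hat\mu_{k+1})-\bar f_k(\tilde\mu)]=o_P(1)$ by \eqref{had}, since $\sqrt n(\hat\mu_{k+1}-\tilde\mu)\to0$. This proves \eqref{goal} in all cases.
\end{proof}

We now give criteria for condition (b). A measure is called \emph{nonsingular} if it has a nonzero absolutely continuous part with respect to Lebesgue measure.

\begin{proposition}\label{p:crit}
Assume that $f_{k+1}\in\Lc^2(P)$ and that {\rm(i)} holds for all layers. Condition {\rm(b)} holds for the index $j$ in each of the following cases.
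\begin{itemize}
\item[\rm(1)] There are an integer $r$ and a constant $c>0$ such that, for every $\eta$ near $\eta^*$, the law of $\sum_{i\le r}F_j(\eta,X_i)$ dominates $c$ times Lebesgue measure on some cube of side $c$.
\item[\rm(2)] $j=k$, and some convolution power of the law of $f_{k+1}(X)$ is nonsingular.
\item[\rm(3)] $j=k$, and $f_{k+1}$ is an affine image of a square-integrable function with values in $\Z^d$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $d$ be the dimension of $F_j$. The law of a sum of $r$ terms is a mixture in which the uniform law on a cube has weight $c^{d+1}$. Divide the $n-\lfloor\theta n\rfloor$ terms outside $V_{\theta,n}$ into groups of $r$. With probability $1-o(1)$, uniformly in $\eta$, at least $c'n$ groups use the uniform component, where $c'>0$. Given the choices of components, the sum of these groups has a density bounded by $Cn^{-d/2}$. Hence the law of the sum of the terms outside $V_{\theta,n}$ is a measure with density at most $Cn^{-d/2}$ plus a measure of mass $o(1)$.

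By (i), the full sum lies within $R\sqrt n$ of its mean, except with probability $C/R^2$. Integrating over this ball, we obtain $\tau_\delta\le o(1)+C/R^2+CR^d\delta$, uniformly in $\eta$ near $\eta^*$. Now (b) follows from \eqref{bt}.

(2) The convolution power dominates a nonzero bounded integrable density $h\ge0$. The function $h*h$ is continuous and nonzero, so (1) applies.

(3) This follows from Lemma~\ref{l:round}, since an integer-valued sum equals its integer part.
\end{proof}

\begin{example}[\textbf{Semideviations continued}]
In Example~\ref{e:1}, let $\E[X^2+X_+^{2p}]<\infty$, and write $\mu=\E[X]$. Let $X$ have a bounded, absolutely continuous density $h$ with $\int(h')^2dt<\infty$. Since $\mu_2>0$, the first layer satisfies (i), (ii), and (a).

The second layer satisfies (i), because $h$ is bounded and translations are continuous in $\Lc^2(\R)$. Its mean is $\bar f_2(\eta)=\E[(X-\eta)_+^p]+\int v(t)h(t+\eta)\,dt$, with derivative
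\[
a=-p\,\E\big[(X-\mu)^{p-1}\one_{\{X>\mu\}}\big]+\int v(t)h'(t+\mu)\,dt
\]
at $\mu$. Condition (b) holds by Proposition~\ref{p:crit}(2). Therefore, for every nonnegative Borel $v\in\Lc^2(\R)$,
\[
\sqrt n\big[\rho^{(n)}-\rho\big]\dto\mathcal N(0,\sigma^2),\qquad
\sigma^2=\operatorname{Var}\Big[X+\frac\kappa p\,\mu_2^{\frac1p-1}\big(u(X-\mu)+aX\big)\Big].
\]

If $v=0$ and $p>1$, the first layer satisfies (b) as well. Indeed, $h$ is bounded away from zero on some interval to the right of $\mu$. With $y_i=x_i-\eta$, the map $(y_1,y_2)\mapsto(y_1^p+y_2^p,y_1+y_2)$ is a local diffeomorphism at distinct positive $y_1,y_2$. Thus Proposition~\ref{p:crit}(1) applies with $r=2$, and $f_1$ may be replaced by any Borel function satisfying (i) and (ii). \hfill$\blacktriangle$
\end{example}

\begin{remark}
Condition (iii) is used only to obtain \eqref{goal}. At any layer it may be replaced by the Donsker property of $\{f_j(\eta,\cdot):\eta\in I_j\}$. Layers controlled by entropy conditions can thus be combined with layers of types (a) and (b).
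\end{remark}

\section{Estimation of two-level functionals: a necessary and sufficient condition}
\label{s:iff}

In this section $k=1$, so that $\rho=\E\big[f_1(\E[f_2(X)],X)\big]$. We fix a square-integrable $f_2:\X\to\R^d$ and ask when the central limit formula holds for all outer functions. Let $Y_i=f_2(X_i)$ have law $\nu$, let $S_n=Y_1+\dots+Y_n$, and let $\nu_n$ be the empirical measure of $Y_1,\dots,Y_n$.

\begin{theorem}\label{t:iff}
The following statements are equivalent.
\begin{itemize}
\item[\rm(A)] Formula \eqref{clt} holds for every real-valued Borel $f_1$ satisfying {\rm(i)} and {\rm(ii)}.
\item[\rm(B)] The sequence $\sqrt n[\rho^{(n)}-\rho]$ is tight for every such $f_1$.
\item[\rm(C)] $S_n$ is decoupled from the sample; that is, condition {\rm(b)} holds.
\end{itemize}
If $\nu$ is not concentrated on a countable union of hyperplanes (for $d=1$, if $\nu$ is not purely atomic), they are also equivalent to the following statement.
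\begin{itemize}
\item[\rm(D)] Some convolution power of $\nu$ is nonsingular.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{t:main} gives (C)$\Rightarrow$(A), the implication (A)$\Rightarrow$(B) is obvious, and Proposition~\ref{p:crit} gives (D)$\Rightarrow$(C).

We prove (B)$\Rightarrow$(C) in Steps 1--4. The plan is to bound first the sum of the one-step divergences and then the one-step likelihood ratios, as in the Hellinger-process criterion for contiguity \cite[Ch.~V]{JS}. We may assume that $\nu$ is not a point mass, since otherwise (C) is trivial.

\emph{Step 1. A uniform form of} (B). Call a Borel function $\psi(s,y)$ a \emph{test} if $\nu\psi(s,\cdot)=0$ and $\nu\psi(s,\cdot)^2\le1$ for every $s$. We claim that for every $\varepsilon>0$ there is $K$ such that
\begin{equation}\label{U}
\Pr\big[\sqrt N\,|\nu_N\psi(S_N,\cdot)|>K\big]\le\varepsilon\qquad\text{for all large $N$ and all tests }\psi.
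\end{equation}
Otherwise, there are $\varepsilon>0$, sample sizes $n_i\to\infty$, and tests $\psi_i$ for which the probability with $K=i^2$ exceeds $\varepsilon$. We can choose the $n_i$ so that the annuli
\[
\big\{\eta:\ 1/i\le\sqrt{n_i}\,|\eta-\mu_2|\le i\big\}
\]
are disjoint. Put $f_1(\eta,x)=i^{-1}\psi_i(n_i\eta,f_2(x))$ on the $i$th annulus, and $f_1=0$ elsewhere. Then (i) holds and $\bar f_1\equiv0$. By the central limit theorem, $S_{n_i}/n_i$ lies in the $i$th annulus with probability tending to one. Hence $\Pr[\sqrt{n_i}|\rho^{(n_i)}-\rho|>i]\ge\varepsilon-o(1)$, which contradicts (B).

By conditioning, \eqref{U} remains valid for tests that also depend on $Y_{N+1},Y_{N+2},\dots$.

\emph{Step 2. The sum of the divergences is tight.} Fix $\theta$ and $\varepsilon$, and take $K$ from \eqref{U}. Let $n$ be large, $N=n-\lfloor\theta n\rfloor$, and $\lambda=1/(1-\theta)$, so that $n/N\le\lambda$. The index $t$ runs backwards from $n$ to $N+1$. We use the filtrations
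\[
\Fc_t=\sigma(S_t,Y_{t+1},\dots,Y_n)\ \subset\ \Ec_t=\sigma(\nu_t,Y_{t+1},\dots,Y_n),
\]
both of which grow as $t$ decreases. Given $\Ec_t$, the observations $Y_1,\dots,Y_t$ are in uniformly random order. Given $\Fc_t$, each of them has the same law $Q_t$, which is a Borel function of $S_t$. Choose the density
\[
\varphi_t=\frac{d(Q_t-\nu)}{d(Q_t+\nu)}\in[-1,1]
\]
jointly Borel in $(S_t,y)$. Put $\psi_t=\varphi_t-\nu\varphi_t$, $\Delta_t=(Q_t+\nu)\varphi_t^2$, and $D=\sum_t\Delta_t$. Then
\begin{equation}\label{mom}
\nu\psi_t=0,\qquad\nu\psi_t^2\le\Delta_t,\qquad Q_t\psi_t=\Delta_t,\qquad Q_t\psi_t^2\le2\Delta_t.
\end{equation}

Fix $L\ge1$. For $t=n,n-1,\dots$, let $a_t\in[0,1]$ be the largest number with $\sum_{s\ge t}a_s\Delta_s\le L$. Then $a_t$ is $\Fc_t$-measurable and $\sum_ta_t\Delta_t=D\wedge L$. The function $\Psi=\sum_ta_t\psi_t$ depends on the sample only through $(S_N,Y_{N+1},\dots,Y_n)$. By the Cauchy--Schwarz inequality, $\Psi/\sqrt{nL}$ is a test. Therefore $|\nu_N\Psi|\le K\sqrt{\lambda L}$ with probability at least $1-\varepsilon$. On the other hand,
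\[
\nu_N\Psi-D\wedge L=\sum_ta_t(\nu_N\psi_t-\nu_t\psi_t)+\sum_ta_t\big(\nu_t\psi_t-\psi_t(Y_t)\big)+\sum_ta_t\big(\psi_t(Y_t)-\Delta_t\big).
\]
By \eqref{mom},
\[
\sum_t\E\big[a_t^2\,\nu_t\psi_t^2\big]=\sum_t\E\big[a_t^2\,Q_t\psi_t^2\big]\le2L.
\]
The second and third sums in the decomposition are sums of martingale differences for $(\Ec_t)$ and $(\Fc_t)$, respectively. Each has second moment at most $2L$. For the first sum, sampling without replacement gives
\[
\E\big[(\nu_N\psi_t-\nu_t\psi_t)^2\,\big|\,\Ec_t\big]\le\nu_t\psi_t^2/N.
\]
By the Cauchy--Schwarz inequality, its second moment is at most $2Ln/N\le2\lambda L$. Thus $\E(\nu_N\Psi-D\wedge L)^2\le18\lambda L$. By Chebyshev's inequality, we can fix $L$, independently of $n$, so that
\begin{equation}\label{D}
\Pr[D\ge L]\le\varepsilon+\frac{18\lambda L}{(L-K\sqrt{\lambda L})^2}\le2\varepsilon.
\end{equation}

\emph{Step 3. Large likelihood ratios are rare.} Let $\ell_t=(1+\varphi_t)/(1-\varphi_t)\in[0,\infty]$ and $B_t=\{y:\ell_t(y)>H\}$, where $H\ge3$. Off $B_t$ we have $dQ_t=\ell_t\,d\nu$. On $B_t$ we have $\varphi_t>1/2$, whence
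\[
\nu(B_t)\le Q_t(B_t)/H\le4\Delta_t/H.
\]
The function $\Gamma=\one_{\{D\le L\}}\sum_t\one_{B_t}$ satisfies $\nu\Gamma\le4L/H$ and $\nu\Gamma^2\le4nL/H$. Applying \eqref{U} to a multiple of $\Gamma-\nu\Gamma$, we see that
\[
\nu_N\Gamma\le4L/H+K\sqrt{4\lambda L/H}
\]
with probability at least $1-\varepsilon$. Fix $H$ so that the right-hand side is at most $\varepsilon$. Together with \eqref{D}, this gives $\Pr[\sum_t\nu_N(B_t)>\varepsilon]\le3\varepsilon$.

Put $w_t=\nu_t(B_t)$. Then
\[
\E[\nu_N(B_t)\mid\Ec_t]=\Pr[Y_t\in B_t\mid\Ec_t]=w_t,\qquad \nu_N(B_t)\le\lambda w_t.
\]
As in Step 2, choose $\Ec_t$-measurable weights $b_t\in[0,1]$ with $\sum_tb_tw_t=1\wedge\sum_tw_t$, all equal to one when $\sum_tw_t\le1$. We obtain
\[
\E\Big[1\wedge\sum_tw_t\Big]=\E\sum_tb_t\nu_N(B_t)\le\E\Big[\lambda\wedge\sum_t\nu_N(B_t)\Big]\le4\lambda\varepsilon.
\]
Consequently, the event $G=\{Y_t\notin B_t\text{ for all }t\}$ satisfies
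\begin{equation}\label{G}
\Pr[G^c]\le\Pr\Big[\sum_tw_t>1\Big]+\E\sum_tb_t\one_{B_t}(Y_t)\le8\lambda\varepsilon.
\end{equation}

\emph{Step 4. Proof of} (C). Given $S_n$, the variables $Y_n,\dots,Y_{N+1}$ are drawn successively from $Q_n,\dots,Q_{N+1}$. On $G$, the joint law of $S_n$ and $(Y_{N+1},\dots,Y_n)$ therefore has the density $\Lambda=\prod_t\ell_t(Y_t)$ with respect to the product of the two marginals. We have
\[
\Delta_t\ge\int_{B_t^c}\frac{(\ell_t-1)^2}{\ell_t+1}\,d\nu\ge\frac1{H+1}\int_{B_t^c}(\ell_t-1)^2\,d\nu.
\]
Since $\nu(B_t)\le Q_t(B_t)$, it follows that
\[
\E\big[\ell_t(Y_t)\one_{\{Y_t\notin B_t\}}\,\big|\,\Fc_t\big]=\int_{B_t^c}\ell_t^2\,d\nu\le(H+1)\Delta_t+2Q_t(B_t^c)-\nu(B_t^c)\le e^{(H+1)\Delta_t}.
\]
Successive conditioning yields $\E[\Lambda\one_Ge^{-(H+1)D}]\le1$. By \eqref{D}, \eqref{G}, and Markov's inequality, for every $A\ge1$,
\[
\beta_A\big(S_n,(Y_{N+1},\dots,Y_n)\big)\le\Pr[G^c]+\Pr\big[G\cap\{\Lambda>A\}\big]\le(8\lambda+2)\varepsilon+\frac{e^{(H+1)L}}A.
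\]
The left-hand side equals $\beta_A(S_n,V_{\theta,n})$. This follows from symmetry and from the fact that the conditional law of $S_n$ given $X_{N+1},\dots,X_n$ depends only on $Y_{N+1},\dots,Y_n$. Letting $n\to\infty$, $A\to\infty$, and $\varepsilon\to0$, in this order, proves (C).

\emph{Step 5. Proof of} (C)$\Rightarrow$(D). The argument is modeled on the Mackey--Weil theorem on quasi-invariant measures \cite{Mackey}, but does not use it. Among countable unions of hyperplanes, choose one of maximal $\nu$-measure, say $1-p$. By assumption, $p>0$. The remaining part of $\nu$ vanishes on every hyperplane. Hence $\nu^{*n}$ gives mass at most $(1-p)^n$ to any finite union of hyperplanes.

By (C), we can fix $L$ and $n$ with $\beta_L(S_{2n},S_n)\le10^{-4}$ and $(1-p)^n<0.9$. Put $\sigma=\nu^{*n}$ and $\pi=\nu^{*2n}$. Let $\sigma_x$ be the translate of $\sigma$ by $x$, and write $\|\sigma'-\sigma''\|=\sup_B|\sigma'(B)-\sigma''(B)|$. If $e(x)$ is the total mass of $(\sigma_x-L\pi)^+$, then
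\[
\int e\,d\sigma=\beta_L(S_{2n},S_n)\le10^{-4}.
\]
The map $x\mapsto\sigma_x\wedge L\pi$ is Borel with values in the separable space $\Lc^1(\pi)$. By Markov's inequality and Lusin's theorem, there is a compact set $C$ with $\sigma(C)\ge0.9$ on which $e\le0.01$ and this map is continuous. Thus, for some $r>0$,
\begin{equation}\label{lusin}
\|\sigma_x-\sigma_{x'}\|\le0.1\qquad\text{whenever }x,x'\in C\text{ and }|x-x'|\le r.
\end{equation}

The function $\omega(z)=\|\sigma_z-\sigma\|$ is even, subadditive, and lower semicontinuous. Suppose $|z|\le r$ and $\omega(z)\le0.2$. Then $\sigma(C+z)\ge0.7$, so $C+z$ meets $C$, and \eqref{lusin} gives $\omega(z)\le0.1$. Therefore the closed symmetric set
\[
O=\{z:\ |z|\le r,\ \omega(z)\le0.1\}
\]
contains $z+z'$ whenever $z,z'\in O$ and $|z+z'|\le r$.

Such a set coincides near the origin with a linear subspace. Indeed, let $U$ be the span of all limits of $z_i/|z_i|$, where $z_i\in O\setminus\{0\}$ and $z_i\to0$. Taking integer multiples of the $z_i$, we see that $O$ contains a segment around the origin in each limit direction. Hence $O$ contains a neighborhood of the origin in $U$. If points of $O\setminus U$ converged to zero, then subtracting their projections onto $U$ would produce a limit direction orthogonal to $U$, which is impossible.

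If $U\ne\R^d$, then by \eqref{lusin} the compact set $C$ is covered by finitely many translates of $U$. This contradicts $\sigma(C)>(1-p)^n$. So $O$ contains a ball around the origin. The average of $\sigma_z$ over this ball is an absolutely continuous probability measure within distance $0.1$ of $\sigma$. Hence $\sigma$ is nonsingular.
\end{proof}

\begin{remark}
For a purely atomic $\nu$, condition (C) can be written in terms of the mass functions $p_n$ of $S_n$. With $N=n-\lfloor\theta n\rfloor$,
\[
\beta_L(S_n,V_{\theta,n})=\E\Big(1-L\,\frac{p_n(S_n)}{p_N(S_N)}\Big)_+ .
\]
Thus (A) holds if and only if the ratios $p_N(S_N)/p_n(S_n)$ are tight for every $\theta$. This is true for lattice and finitely supported laws, by Proposition~\ref{p:crit}(3). It fails for the bounded variable constructed in the next section.
\end{remark}

\section{Optimality of the moment conditions}
\label{s:sharp}

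We now show that no order of integrability in condition (a) can be lowered. In particular, (i) and (ii) alone do not imply the central limit formula, even if every $f_j(\cdot,x)$ is Lipschitz continuous.

\begin{theorem}\label{t:sharp}
Let $1\le j\le k$ and $\alpha\in(0,1]$, and let $q$ be the corresponding order in condition {\rm(a)}. There are a bounded random variable $X$ and real-valued functions $f_1,\dots,f_{k+1}$ with the following properties.
\begin{itemize}
\item[\rm(1)] All layers satisfy {\rm(i)} and {\rm(ii)}, and all layers except the $j$th satisfy {\rm(a)} with H\"older exponent one.
\item[\rm(2)] The $j$th layer satisfies \eqref{holder}, with $P\gamma_j^{s}<\infty$ for every $0<s<q$.
\item[\rm(3)] The sequence $\sqrt n[\rho^{(n)}-\rho]$ is not tight.
\end{itemize}
\end{theorem}

\begin{proof}
Put $d_0=1$ and $d_i=(i^5+1)d_{i-1}$. Choose integers $n_i\ge e^{d_i}$ with $n_{i+1}\ge(2i+2)^8n_i$. The sets
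\[
A_i=\{l/d_i:\ l=1,\dots,i^5\},\qquad i\ge1,
\]
are disjoint subsets of $(0,1)$. Let $P$ give mass $1/(i^5n_i)$ to each point of $A_i$, and the remaining mass to the point $1$. Thus $P(A_i)=1/n_i$. Put $f_{k+1}(x)=x$ and $\mu=\E[X]$.

Let $\chi_i:\R\to[0,1]$ be a function with Lipschitz constant $2i\sqrt{n_i}$. We require that $\chi_i(\eta)=1$ if $\sqrt{n_i}|\eta-\mu|\in[1/i,i]$, and that $\chi_i(\eta)=0$ if $\sqrt{n_i}|\eta-\mu|\notin[1/(2i),2i]$. The supports of the $\chi_i$ are disjoint.

For the sample size $n_i$, let $\Omega_i$ be the following event: exactly one observation lies in $A_i$, none lies in $\bigcup_{i'>i}A_{i'}$, and $\chi_i(\hat\mu_{k+1})=1$. The probabilities of the last two requirements tend to one, so $\Pr[\Omega_i]\to e^{-1}$.

Write $\Lambda(t)=(1-2|t|)_+$. Every layer not specified below is the identity $(\eta,x)\mapsto\eta$, and the specified layers vanish at $x=1$. We use the fact that a function with values in $[0,a]$ and Lipschitz constant $b$ has H\"older constant at most $a^{1-\alpha}b^\alpha$.

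\emph{The case $j=k$.} For $x\in A_i$, define
\[
f_k(\eta,x)=i\sqrt{n_i}\;\chi_i(\eta)\,\Lambda\Big(d_i\operatorname{dist}\big(n_i\eta-x,\ d_{i-1}^{-1}\Z\big)\Big).
\]
The points of $A_i$ are at distance at least $1/d_i$ from each other modulo $1/d_{i-1}$. So, for each $\eta$, the function $f_k(\eta,\cdot)$ is nonzero at no more than one point. On the support of $\chi_i$,
\[
\|f_k(\eta,\cdot)\|_2^2\le i^{-3},\qquad 0\le\bar f_k(\eta)\le i^{-4}n_i^{-1/2}\le2i^{-3}|\eta-\mu|.
\]
Hence (i) and (ii) hold, and $\rho=0$. For $x\in A_i$, the Lipschitz constant of $f_k(\cdot,x)$ is at most $4id_in_i^{3/2}$. We may therefore take $\gamma_k=4id_in_i^{1/2+\alpha}$ on $A_i$. Since $n_i\ge e^{d_i}$,
\[
P\gamma_k^s=\sum_i(4id_i)^s\,n_i^{s(1/2+\alpha)-1}<\infty\qquad\text{for }s<\frac2{1+2\alpha}.
\]
On $\Omega_i$, let $x$ be the observation in $A_i$. All other observations are multiples of $1/d_{i-1}$, so $n_i\hat\mu_{k+1}-x\in d_{i-1}^{-1}\Z$. Thus $f_k(\hat\mu_{k+1},x)=i\sqrt{n_i}$, and $\sqrt{n_i}\,\rho^{(n_i)}\ge i$.

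\emph{The case $j<k$.} Put $c_i=\sqrt{n_i}/i^8$. For $x=l/d_i\in A_i$, define
\[
f_k(\eta,x)=c_i\,(i^5+l)\,\chi_i(\eta),\qquad
f_j(\zeta,x)=i\sqrt{n_i}\;\Lambda\big(n_i\zeta/c_i-i^5-l\big).
\]
On the support of $\chi_i$, we have $\|f_k(\eta,\cdot)\|_2\le2i^{-3}$ and $0\le\bar f_k(\eta)\le4i^{-2}|\eta-\mu|$. The Lipschitz constant of $f_k(\cdot,x)$ is at most $4n_i/i^2$ on $A_i$, and this bound is $P$-integrable. Hence the $k$th layer satisfies (i), (ii), and (a), and $\mu_k=\dots=\mu_{j+1}=0$.

For $x\in A_i$, the function $f_j(\cdot,x)$ vanishes unless $i^3\sqrt{n_i}\,\zeta\in(1,3)$. These intervals are disjoint for different $i$. For $\zeta$ in the $i$th interval, $f_j(\zeta,\cdot)$ is nonzero at no more than one point, so
\[
\|f_j(\zeta,\cdot)\|_2^2\le i^{-3},\qquad0\le\bar f_j(\zeta)\le i^{-4}n_i^{-1/2}\le\zeta/i.
\]
Again (i) and (ii) hold, and $\rho=0$. The Lipschitz constant of $f_j(\cdot,x)$ on $A_i$ is $2i^9n_i$, so we may take $\gamma_j=2i^9n_i^{(1+\alpha)/2}$ there. Then $P\gamma_j^s<\infty$ for $s<2/(1+\alpha)$.

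On $\Omega_i$, let $x=l/d_i$ be the observation in $A_i$. Then $\hat\mu_{j+1}=\hat\mu_k=c_i(i^5+l)/n_i$, and so $f_j(\hat\mu_{j+1},x)=i\sqrt{n_i}$. Once more $\sqrt{n_i}\,\rho^{(n_i)}\ge i$.

In both cases (3) follows, because $\Pr[\Omega_i]\to e^{-1}$.
\end{proof}

\section{Conclusions}
\label{s:concl}

The central limit formula for composite risk functionals does not require a uniform limit theorem for the integrands. Mean-square continuity at one point and directional differentiability of the means suffice whenever the inner sums are decoupled from the sample. For two-level functionals, decoupling is also necessary if the formula is to hold for every outer function, and for non-atomic scalar laws it amounts to the nonsingularity of a convolution power. Without any assumption on the distribution, the optimal orders of integrability of an $\alpha$-H\"older constant are $2/(1+2\alpha)$ at the innermost layer and $2/(1+\alpha)$ at the others.

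Two questions are left open. For the layers with $j<k$, we have proved that condition (b) is sufficient, and we do not claim that it is necessary. We have also not treated optimal values over a continuum of decisions, where the inner estimates form a random function rather than a vector.

\end{document}
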